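# Non-recurrent points, horseshoes and invariant sets of expansive homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi, Xu and Yu proved that an expansive homeomorphism of a compact metric space of dimension $d>0$ has a non-recurrent point. We prove that the set of non-recurrent points has topological dimension at least $\max\{0,d-2\}$, and that this bound is attained for every $d$. We also prove that some iterate has an invariant Cantor set that factors onto the full shift, and that there are closed invariant sets of every dimension $0,1,\dots,d-2$. All three results hold for continuum-wise expansive homeomorphisms.

## 1. Introduction

Let $f$ be a homeomorphism of a nonempty compact metric space $X$. A *continuum* is a nonempty compact connected set. It is *nondegenerate* if it is not a point. Following Kato [K1], $f$ is *continuum-wise expansive* (*cw-expansive*) if there is $c>0$ such that every nondegenerate continuum $C$ satisfies $\operatorname{diam} f^nC>c$ for some $n\in\mathbb Z$. Every expansive homeomorphism is cw-expansive.

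A *subsystem* is a closed set $Y$, possibly empty, with $fY=Y$. We write $\dim$ for topological dimension. The set of non-recurrent points is the $\sigma$-compact set
$$\mathrm{NR}(f)=\{x: x\notin\alpha(x)\cup\omega(x)\}=\{x:\inf_{n\ne0}\operatorname{dist}(x,f^nx)>0\}.$$

### Previous results

Mañé [M] proved that if $f$ is expansive, then $\dim X<\infty$ and every minimal set is zero-dimensional. Kato [K1] extended both statements to cw-expansive homeomorphisms, and showed that these have positive entropy when $\dim X>0$. The strongest further results known to me are the following.

* **Recurrence.** Shi, Xu and Yu [SXY] proved that if $f$ is expansive and $\mathrm{NR}(f)=\emptyset$, then $\dim X=0$, so $f$ is conjugate to a subshift. If every point is positively recurrent, this subshift is a union of minimal sets.
* **Minimal sets and horseshoes.** For cw-expansive $f$, Kato found infinitely many minimal sets when $\dim X>0$ [K2]. See Artigue and Rego [AR] for expansive flows. When $\dim X=1$, Kato found a Cantor set on which an iterate of $f$ factors onto the full shift [K3].
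* **Dimensions of subsystems.** Invariant sets of intermediate dimensions were constructed by Hancock [Ha] and Przytycki [P] in the setting of Anosov diffeomorphisms and hyperbolic attractors.

### New results

In Theorems A–C, $f$ is a cw-expansive homeomorphism of a compact metric space $X$ with $d=\dim X>0$.

**Theorem A.** *The set $\mathrm{NR}(f)$ contains a nonempty compact set of dimension at least $d-2$. Thus*
$$\dim \mathrm{NR}(f)\ \ge\ \max\{0,\,d-2\}.$$
*For every $d\ge1$, equality holds for some expansive homeomorphism.*

**Theorem B.** *There are $N\ge1$, a Cantor set $\Lambda=f^N\Lambda\subset X$ and a continuous surjection $\pi:\Lambda\to\{0,1\}^{\mathbb Z}$ with $\pi\circ f^N=\sigma\circ\pi$, where $\sigma$ is the shift.*

**Theorem C.** *For every integer $j$ with $0\le j\le d-2$, there is a subsystem of dimension exactly $j$.*

Theorem A is the sharp quantitative form of the theorem of [SXY]. Theorem B removes the hypothesis $\dim X=1$ from [K3]. Theorem C needs no smoothness, shadowing or local product structure. In general one cannot make $\pi$ injective in Theorem B, or allow $j=d-1$ in Theorem C (Section 8).

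The conclusion of [SXY] now follows from much weaker hypotheses.

**Corollary D.** *Let $f$ be cw-expansive, and suppose that one of the following holds.*

1. *$\mathrm{NR}(f)$ has cardinality less than $2^{\aleph_0}$.*
2. *$\mathrm{NR}(f)$ has zero topological entropy in the sense of Bowen.*
3. *There are fewer than $2^{\aleph_0}$ minimal sets of positive entropy. This holds, for example, if there are only countably many ergodic measures.*

*Then $\dim X=0$, and if $f$ is expansive it is conjugate to a subshift. Moreover, if every point of a cw-expansive system is positively recurrent, then the system is a zero-dimensional union of minimal sets.*

The main tool is an "unstable dimension", defined through maps to Euclidean space that collapse no unstable continuum. We combine it with closed sets that meet every large unstable continuum.

Several ingredients come from earlier work. Stable and unstable continua and their growth (Lemma 2) go back to [M, K1]. Alternately cutting and expanding a continuum to avoid a set is used in [A, AR, SXY]. Passing to a smallest subsystem of positive dimension is an idea of Kato. The combinatorics of Proposition 9 is modelled on the bipartite hat-guessing strategy of [BHKL].

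## 2. Light maps

All maps are continuous, and $\mathbb R^m$ carries the maximum norm ($\mathbb R^0$ is a point). The continua in $X$ form a compact space in the Hausdorff metric. If $C$ is a continuum and $x\in C$, there is a continuous increasing path of subcontinua from $\{x\}$ to $C$, called an order arc [IN]. In particular, $x$ lies in subcontinua of $C$ of every diameter between $0$ and $\operatorname{diam}C$.

We use the following classical facts about a compact metric space $K$. See [HW] for (D1) and (D2), and [Hu] for (D3).

**(D1)** We have $\dim K\le0$ if and only if $K$ contains no nondegenerate continuum. A countable union of compact subsets of dimension at most $k$ has dimension at most $k$. If $0\le j\le\dim K<\infty$, then $K$ has a compact subset of dimension $j$.

**(D2)** If all fibres of a map $K\to\mathbb R^m$ have dimension at most $r$, then $\dim K\le m+r$.

**(D3)** Let $k\ge0$ and $\dim K\le k$. A generic map $K\to\mathbb R^k$ has fibres of dimension at most $0$. A generic map $K\to\mathbb R^{k+1}$ has at most $k+1$ points in each fibre.

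Here "generic" means belonging to a residual set in the uniform topology. For compact $K\subset X$, the restriction $C(X,\mathbb R^m)\to C(K,\mathbb R^m)$ is a continuous open surjection. So (D3) also holds for the restriction to $K$ of a generic map on $X$.

A map is *light on* a family of continua if it is nonconstant on each nondegenerate member.

**Lemma 1.** *Let $\mathcal F$ be a compact family of continua in $X$ that contains all subcontinua of its members. Suppose that for every $\varepsilon>0$ some map $X\to\mathbb R^m$ is nonconstant on each member of diameter at least $\varepsilon$. Then a generic map $X\to\mathbb R^m$ is light on $\mathcal F$. If $\mathcal F$ consists of all continua in a compact set $K$, then $\dim K\le m$.*

*Proof.* Let $O_\varepsilon$ be the set of maps that are nonconstant on each member of diameter at least $\varepsilon$. For $g\in O_\varepsilon$, compactness bounds $\operatorname{diam}g(C)$ away from $0$ on these members. Hence $O_\varepsilon$ is open.

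To prove density, fix a map $h$ and $t>0$. Choose $\varepsilon'\in(0,\varepsilon]$ so that $\operatorname{diam}h(C)<t$ whenever $\operatorname{diam}C\le\varepsilon'$. Take $g\in O_{\varepsilon'}$, scaled so that $\operatorname{diam}g(C)\ge2\pi$ for all $C\in\mathcal F$ of diameter $\varepsilon'$. On each such $C$, some function $\sin g_i$ takes both values $\pm1$. Therefore
$$h+t(\sin g_1,\dots,\sin g_m)$$
is nonconstant on $C$. Every member of diameter at least $\varepsilon$ contains such a $C$, so this map lies in $O_\varepsilon$. It is within $t$ of $h$.

The maps in the residual set $\bigcap_n O_{1/n}$ are light on $\mathcal F$. The last assertion follows from (D1) and (D2). ∎

## 3. Large continua and blockers

From now on $f$ is cw-expansive with constant $c$, and $d=\dim X$, which is finite by [K1]. For every $\varepsilon>0$ there is an integer $\tau(\varepsilon)\ge1$ such that, for all continua $C$,
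$$\operatorname{diam}f^jC\le c\ \text{ for all } |j|\le\tau(\varepsilon)\quad\Longrightarrow\quad \operatorname{diam}C<\varepsilon. \tag{1}$$
Otherwise a limit of counterexamples would contradict cw-expansivity.

Put $\tau_0=\tau(c)$, and take $\tau(\varepsilon)\ge\tau_0$ for all $\varepsilon$. Fix $\delta\in(0,c)$ such that
$$\operatorname{diam}E\le\delta\quad\Longrightarrow\quad\operatorname{diam}f^jE<c\ \text{ for all }|j|\le\tau_0. \tag{2}$$
Set
$$\eta=\frac{\delta}{4(d+1)},\qquad \ell=\tau(\eta).$$
The same constants work for $f^{-1}$, so every statement below has a time-reversed version.

Let $\mathcal U_n$ be the compact family of continua $C$ with $\operatorname{diam}f^{-j}C\le c$ for $0\le j\le n$. We call a continuum

* *unstable* if it belongs to every $\mathcal U_n$;
* *stable* if it is unstable for $f^{-1}$;
* *large* if it belongs to $\mathcal U_\ell$ and has diameter at least $\delta$.

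By (1), an unstable continuum $C$ satisfies $\operatorname{diam}f^{-n}C<\varepsilon$ for all $n\ge\tau(\varepsilon)$.

An *$n$-piece* of a continuum $C$ is a subcontinuum $D$ such that
$$\operatorname{diam}f^jD\le c\quad(0\le j\le n),\qquad \operatorname{diam}f^nD\ge\delta .$$
If $n\ge\ell$ or $C$ is large, then $f^nD$ is large. If $C$ is unstable, then $f^nD$ is large and unstable. Pieces compose: if $E$ is a $k$-piece of $f^nD$, then $f^{-n}E$ is an $(n+k)$-piece of $C$.

**Lemma 2.** *Let $C$ be a continuum and $x\in C$. Then $C$ has an $n$-piece containing $x$ in each of the following cases.*

*(a) $C\in\mathcal U_{\tau_0}$ (for example, $\operatorname{diam}C\le\delta$), and $\operatorname{diam}f^tC>c$ for some $0\le t\le n$.*

*(b) $C\in\mathcal U_{\tau(\varepsilon)}$, $\operatorname{diam}C\ge\varepsilon$ and $n\ge\tau(\varepsilon)$.*

*Proof.* (a) Along an order arc from $\{x\}$ to $C$, choose $D$ with $\max_{0\le j\le n}\operatorname{diam}f^jD=c$. Let the maximum be attained at $j_0$. We have $\operatorname{diam}f^jD\le c$ for $-\tau_0\le j\le n$. If $j_0\le n-\tau_0$, then (1) gives $\operatorname{diam}f^{j_0}D<c$, which is false. So $n-j_0<\tau_0$, and (2) gives $\operatorname{diam}f^nD>\delta$.

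(b) By (1), $\operatorname{diam}f^tC>c$ for some $|t|\le\tau(\varepsilon)$. Since $C\in\mathcal U_{\tau(\varepsilon)}$, this $t$ is positive. Apply (a). ∎

**Lemma 3.** *Every large continuum has $d+2$ $\ell$-pieces at mutual distances at least $2\eta$.*

*Proof.* By connectedness, the continuum contains points $x_0,\dots,x_{d+1}$ with $\operatorname{dist}(x_0,x_i)=4i\eta$. Take a subcontinuum of diameter $\eta$ through each $x_i$, and apply Lemma 2(b) to it with $\varepsilon=\eta$. ∎

A *forward blocker* is a closed set that meets every large continuum. A *backward blocker* is a forward blocker for $f^{-1}$. A closed set $W$ *attracts* a set $A$ if every neighbourhood of $W$ contains $f^nA$ for all sufficiently large $n$.

We construct blockers as follows. Suppose that $R$ is closed, $N\ge1$, and every large continuum has an $N$-piece contained in $R$. Put
$$A=\bigcap_{i\ge0}f^{-iN}R,\qquad A_\infty=\bigcap_{i\in\mathbb Z}f^{-iN}R,\qquad W=\bigcup_{p=0}^{N-1}f^pA_\infty. \tag{3}$$
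Composing pieces gives, inside any large continuum, a nested sequence of continua whose intersection lies in $A$. So $A$ is a forward blocker. The compact sets $f^{nN}A$ decrease to $A_\infty$, so the subsystem $W$ attracts $A$.

**Lemma 4.** *There is $\rho>0$ such that, for every open set $B$ of diameter at most $\rho$, the sets*
$$A_B^+=\{x:f^jx\notin B\text{ for all }j\ge0\},\qquad A_B^-=\{x:f^{-j}x\notin B\text{ for all }j\ge0\}$$
*are a forward and a backward blocker, respectively.*

*Proof.* Choose $r\ge1$ with $2^r>r\ell$, and put $N=r\ell$. Choose $\rho$ so that $\operatorname{diam}B\le\rho$ implies $\operatorname{diam}f^iB<2\eta$ for $|i|\le N$.

Given a large continuum, apply Lemma 3 in $r$ successive rounds, keeping two pieces at each application. This gives $2^r$ $N$-pieces. Any two of them have images at distance at least $2\eta$ under some $f^t$ with $0\le t<N$. So each of the $N$ sets $f^{-j}B$, $0\le j<N$, meets at most one of them. Hence some piece lies in $R=X\setminus\bigcup_{0\le j<N}f^{-j}B$. Construction (3) gives $A=A_B^+$. The backward case is symmetric. ∎

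## 4. Unstable dimension

For compact $K\subset X$, let $u(K)$ be the least $m\ge0$ such that some map $X\to\mathbb R^m$ is light on the unstable continua contained in $K$. Define $s(K)$ in the same way with stable continua.

Both quantities are monotone in $K$. By (D3), both are at most $\dim K$ when $K\neq\emptyset$. The equality $u(K)=0$ says that $K$ contains no nondegenerate unstable continuum. By Lemma 1, if $u(K)\le m$, then a *generic* map $X\to\mathbb R^m$ is light on the unstable continua in $K$.

**Lemma 5.** *Let $Y$ be a subsystem.*

*(a) If a compact set $K$ is a countable union of compact sets $K_i$ with $u(K_i)\le m$, then $u(K)\le m$.*

*(b) If some map $g:X\to\mathbb R^m$ is nonconstant on every large unstable continuum in $Y$, then $u(Y)\le m$.*

*(c) If every member of a chain of subsystems has $u\ge j$, where $j\geq1$, then so does their intersection.*

*(d) $\dim Y\le u(Y)+s(Y)$.*

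*Proof.* (a) A generic map is light on the unstable continua in every $K_i$. By (D1), each nondegenerate continuum in $K$ has a nondegenerate subcontinuum in some $K_i$.

(b) By Lemma 2(b), $g\circ f^{\tau(\varepsilon)}$ is nonconstant on each unstable continuum in $Y$ of diameter at least $\varepsilon$. Apply Lemma 1.

(c) Fix $g:X\to\mathbb R^{j-1}$. In each member of the chain, consider the large unstable continua on which $g$ is constant. They form a compact family, which is nonempty by (b). These families are nested, so they have a common element. Thus no such $g$ is light on the unstable continua in the intersection.

(d) Let $g:X\to\mathbb R^{u(Y)}$ and $h:X\to\mathbb R^{s(Y)}$ be light on the unstable and the stable continua in $Y$, respectively. The compact families
$$\{C\in\mathcal U_n: C\subset Y,\ \operatorname{diam}C\ge\delta,\ g|_C\text{ is constant}\}$$
decrease and have empty intersection. So they are empty for all sufficiently large $n$. The same holds for $h$ and $f^{-1}$.

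Fix $0<\varepsilon\le\delta$ and take such an $n\ge\tau(\varepsilon)$. By (1) and Lemma 2(a), every continuum in $Y$ of diameter $\varepsilon$ has an $n$-piece for $f$ or for $f^{-1}$. Hence $(g\circ f^n,h\circ f^{-n})$ is nonconstant on it. Apply Lemma 1. ∎

**Lemma 6.** *Let $Y$ be a subsystem, $A$ a forward blocker, and $W$ a closed set that attracts $A\cap Y$. Let $V$ be the union of all unstable continua in $Y$ that meet $W$. Then $V$ is compact, and*
$$u(Y)\le u(V),\qquad u(Y)\le u(W)+1.$$

*Proof.* The set $V$ is the union of a compact family of continua, so it is compact.

Suppose that $g:X\to\mathbb R^m$ is nonconstant on every large unstable continuum in $Y$ that meets $W$. We claim that $u(Y)\le m$. Let $E$ be the union of the large unstable continua in $Y$ on which $g$ is constant. It is compact and disjoint from $W$. Choose $n\ge\ell$ with $f^n(A\cap Y)\cap E=\emptyset$.

Any large unstable continuum $C\subset Y$ contains a point $x\in A$. By Lemma 2(b), it has an $n$-piece $D$ containing $x$. Since $f^nx\notin E$, the map $g$ is nonconstant on $f^nD$. So $g\circ f^n$ is nonconstant on $C$, and Lemma 5(b) proves the claim.

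The first inequality is now immediate. For the second, take $g=(g_0,\psi)$, where $g_0:X\to\mathbb R^{u(W)}$ is light on the unstable continua in $W$, and $\psi:X\to\mathbb R$ has zero set $W$. If $g$ is constant on an unstable continuum that meets $W$, then that continuum lies in $W$, and so is a point. ∎

If $Y$ is a subsystem and $B$ is an open set of diameter at most $\rho$ that meets $Y$, put
$$Y_B=\{x\in Y:f^jx\notin B\text{ for all }j\in\mathbb Z\}.$$
This is a proper subsystem of $Y$, and it attracts $A_B^+\cap Y$.

**Corollary 7.** *Let $Y_0$ be a subsystem and $1\le j\le u(Y_0)$. Then there is a subsystem $Y\subset Y_0$ with $u(Y)=j$, all of whose proper subsystems have $u<j$.*

*Proof.* By Lemma 5(c) and Zorn's lemma, there is a subsystem $Y\subset Y_0$ that is minimal subject to $u(Y)\ge j$. With $B$ as above, Lemmas 4 and 6 give $u(Y)\le u(Y_B)+1\le j$. ∎

## 5. Horseshoes

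**Proof of Theorem B.** By Lemma 5(d), a subsystem has positive dimension if and only if it has $u\ge1$ or $s\ge1$. In a chain of such subsystems, monotonicity shows that either all members have $u\ge1$ or all have $s\ge1$. So Lemma 5(c) and Zorn's lemma give a subsystem $Y$ of positive dimension whose proper subsystems have dimension at most $0$.

The shift is conjugate to its inverse. We may therefore replace $f$ by $f^{-1}$ if necessary, and assume that $u(Y)\ge1$. By Corollary 7 and the choice of $Y$, we have $u(Y)=1$.

Take $g:X\to\mathbb R$ light on the unstable continua in $Y$. Scale it so that $\operatorname{diam}g(C)\ge2\pi$ for every large unstable $C\subset Y$. Then $h=\sin g$ takes both values $\pm1$ on every such $C$. Define disjoint compact sets
$$U_0=Y\cap\{h\ge\tfrac12\},\qquad U_1=Y\cap\{h\le-\tfrac12\}.$$
By uniform continuity there is $\varepsilon>0$ such that every large unstable $C\subset Y$ has a subcontinuum of diameter $\varepsilon$ in each $U_i$. By Lemma 2(b), it has an $M$-piece in each $U_i$, where $M=\tau(\varepsilon)$.

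Large unstable continua exist in $Y$, by Lemma 5(b). Composing pieces shows that for every finite binary word $w_0\dots w_n$ there is $x$ with $f^{iM}x\in U_{w_i}$ for $0\le i\le n$. By shifting and compactness, the itinerary map
$$\pi_0:\bigcap_{i\in\mathbb Z}f^{-iM}(U_0\cup U_1)\longrightarrow\{0,1\}^{\mathbb Z}$$
is onto. It is continuous and satisfies $\pi_0\circ f^M=\sigma\circ\pi_0$.

It remains to pass to a Cantor set. Choose $r\ge1$ with $2^{r-1}>rM$, and put $N=rM$. Divide the binary words of length $r$ into $2^{r-1}$ pairs. For each pair $p$, let $S_p$ be the set of sequences whose blocks on $[ir,(i+1)r)$ belong to $p$ for all $i\in\mathbb Z$. Then $(S_p,\sigma^r)$ is a full shift on two symbols. The sets $\Lambda_p=\pi_0^{-1}S_p$ are compact, $f^N$-invariant and pairwise disjoint.

Fix $y\in Y$. Since there are more than $N$ pairs, some $\Lambda_p$ contains none of $y,f^{-1}y,\dots,f^{-(N-1)}y$. Then $\bigcup_{0\le i<N}f^i\Lambda_p$ is a proper subsystem of $Y$, so $\dim\Lambda_p=0$.

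Let $\Lambda$ be the perfect kernel of $\Lambda_p$. It is $f^N$-invariant and has countable complement in $\Lambda_p$. So $\pi_0(\Lambda)$ is closed and has countable complement in $S_p$, and hence equals $S_p$. Thus $\Lambda$ is the required Cantor set. ∎

**Proof of Corollary D.** Suppose that $\dim X>0$, and take $N,\Lambda,\pi$ from Theorem B. We show that conditions 1–3 all fail.

Let $E$ be the set of binary sequences in which the word $11$ occurs at position $0$ and nowhere else. This set has cardinality $2^{\aleph_0}$ and positive entropy, and none of its points is recurrent. Recurrence passes to factors, and recurrence for $f$ is equivalent to recurrence for $f^N$ [Go]. Hence $\pi^{-1}E\subset\mathrm{NR}(f)$. Moreover,
$$N\,h_{\rm top}(f,\pi^{-1}E)=h_{\rm top}(f^N,\pi^{-1}E)\ge h_{\rm top}(\sigma,E)>0.$$
So conditions 1 and 2 fail.

The full shift contains minimal subshifts of every entropy in $(0,\log2)$ [Gr]. The preimage of each contains an $f^N$-minimal set that maps onto it. The union of the $f$-iterates of this set is an $f$-minimal set of positive entropy, and it contains at most $N$ distinct $f^N$-minimal sets. So condition 3 fails.

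If $\dim X=0$ and $f$ is expansive, coding by a sufficiently fine clopen partition is a conjugacy onto a subshift.

Finally, suppose that every point is positively recurrent. Then condition 1 holds, so $\dim X=0$. Every point of a clopen set $U$ returns to $U$, and by compactness the first return time is bounded. So every point is uniformly recurrent and lies in a minimal set. ∎

## 6. The dimension of the non-recurrent set

The next proposition is used for both Theorem A and Theorem C.

**Proposition 8.** *Let $A^+$ be a forward blocker, $A^-$ a backward blocker, $K\subset X$ a compact set, and $k\ge0$. Suppose that $u(K)\le k+1$, that $s(K)\le k+1$, and that all the sets*
$$Z_n=K\cap f^{-n}A^+\cap f^nA^-\qquad(n\ge0)$$
*have dimension at most $k$. Then $\dim K\le k+2$.*

*Proof.* By Lemma 1 and (D3), we can choose a map $G:X\to\mathbb R^{k+1}$ that is light on the stable and the unstable continua in $K$, and is at most $(k+1)$-to-one on each $Z_0\cup\dots\cup Z_n$. It is then at most $(k+1)$-to-one on $Z=\bigcup_nZ_n$.

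Let $F$ be a fibre of $G|_K$. By (D2), it suffices to show that $\dim F\le1$. Since $F\cap Z$ is finite, $F\setminus Z$ is $\sigma$-compact. So by (D1) it suffices to show that $\dim Q\le1$ for every compact $Q\subset F\setminus Z$.

Fix $0<\varepsilon\le\delta$, and consider the compact family of continua $C\subset Q$ of diameter $\varepsilon$. None of them is stable, because $G$ is constant on $Q$. So each satisfies $\operatorname{diam}f^tC>c$ for some $t\ge0$. By compactness, $t$ can be bounded independently of $C$. By Lemma 2(a), for all sufficiently large $n$ each $f^nC$ contains a large continuum, and therefore meets $A^+$. The same argument applies to $f^{-1}$, since no such $C$ is unstable.

Thus, for a single $n$, every such $C$ meets both
$$Q^+=Q\cap f^{-n}A^+\qquad\text{and}\qquad Q^-=Q\cap f^nA^-.$$
These closed sets are disjoint, because $Q\cap Z_n=\emptyset$. Take a map $X\to\mathbb R$ equal to $0$ on $Q^-$ and to $1$ on $Q^+$. It is nonconstant on every continuum in $Q$ of diameter at least $\varepsilon$. Lemma 1 gives $\dim Q\le1$. ∎

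**Proof of the lower bound in Theorem A.** By Corollary D, $\mathrm{NR}(f)\ne\emptyset$. Let $k\ge0$ be the largest dimension of a compact subset of $\mathrm{NR}(f)$. We must show that $d\le k+2$.

*Step 1: $u(X)\le k+1$ and $s(X)\le k+1$.* By symmetry it suffices to treat $u$. Suppose that $u(X)\ge k+2$. By Corollary 7, there is a subsystem $Y$ with $u(Y)=k+2$ whose proper subsystems have $u\le k+1$.

Let $B$ be an open set of diameter at most $\rho$ that meets $Y$, and put $W=Y_B$. Then $u(W)\le k+1$. Let $V$ be the union of the unstable continua in $Y$ that meet $W$. Unstable continua shrink under backward iteration, so $\alpha(x)\subset W$ for every $x\in V$.

We claim that $u(K)\le k+1$ for every compact $K\subset V\setminus W$. Given $\varepsilon>0$, put
$$K'=K\cap f^{-\tau(\varepsilon)}A_B^+ .$$
Each $x\in K'$ satisfies $\alpha(x)\cup\omega(x)\subset W$ and $x\notin W$. Hence $K'\subset\mathrm{NR}(f)$, and $\dim K'\le k$. By (D3), choose $g:X\to\mathbb R^k$ light on all continua in $K'$. Choose $\psi:X\to\mathbb R$ with zero set $K'$.

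By Lemmas 2(b) and 4, every unstable continuum $C\subset K$ of diameter at least $\varepsilon$ meets $K'$. If $\psi$ is constant on $C$, then $C\subset K'$, so $g$ is nonconstant on $C$. Thus $(g,\psi)$ is nonconstant on $C$, and Lemma 1 proves the claim.

The set $V\setminus W$ is $\sigma$-compact, so Lemma 5(a) gives $u(V)\le k+1$. Lemma 6 now gives $u(Y)\le k+1$, a contradiction.

*Step 2.* Cover $X$ by finitely many compact sets $K$, each contained in an open set $B$ of diameter at most $\rho$. A point of
$$K\cap f^{-n}A_B^+\cap f^nA_B^-$$
lies in $B$ and visits $B$ only finitely often, so it is non-recurrent. These compact sets therefore have dimension at most $k$. By Step 1 and Proposition 8, $\dim K\le k+2$. By (D1), $d\le k+2$. ∎

The examples giving equality are in Section 8.

## 7. Subsystems of prescribed dimension

We first construct a blocker whose limit set contains no nondegenerate stable continuum. We forbid a point from entering certain small sets in the future, and let the forbidden sets depend on its position at a much earlier time. On a continuum that is being expanded, this earlier position is nearly constant, so the rule can be obeyed. On a stable continuum it takes many values, so the rule must fail.

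**Proposition 9.** *There are a forward blocker $A$ and a subsystem $W$ that attracts $A$, such that $s(W)=0$.*

*Proof.* Cover $X$ by open sets $B_1,\dots,B_q$ of diameter less than $2\eta$. Choose $\lambda>0$ so that every set of diameter less than $\lambda$ lies in one of them.

Since $\dim X=d$, there is an open cover $P_1,\dots,P_r$ by sets of diameter at most $\delta/q$ such that no point lies in more than $d+1$ of their closures. By compactness, there is $\beta>0$ such that every set of diameter less than $\beta$ meets at most $d+1$ of the $P_i$.

List **all** functions $\{1,\dots,r\}\to\{1,\dots,q\}$ as $\varphi_1,\dots,\varphi_J$. Put
$$a=\max\{\tau(\beta),\tau(\lambda),\ell\},\qquad t_j=2a+(j-1)\ell,\qquad N=t_{J+1}.$$
Let $R$ be the closed set of points $x$ such that, for all $1\le i\le r$ and $1\le j\le J$,
$$f^ax\in P_i\quad\Longrightarrow\quad f^{t_j}x\notin B_{\varphi_j(i)}. \tag{4}$$

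*Every large continuum $C$ has an $N$-piece in $R$.* By Lemma 2(b), $C$ has a $t_1$-piece $D_1$. Since $t_1=2a$, (1) gives $\operatorname{diam}f^aD_1<\beta$. So the set
$$I=\{i:P_i\cap f^aD_1\ne\emptyset\}$$
has at most $d+1$ elements.

Suppose that a $t_j$-piece $D_j\subset D_1$ has been chosen, where $j\le J$. The large continuum $f^{t_j}D_j$ has $d+2$ $\ell$-pieces as in Lemma 3. Each of the sets $B_{\varphi_j(i)}$, $i\in I$, meets at most one of them. Choose a piece that misses all these sets, and let $D_{j+1}\subset D_j$ be its preimage under $f^{t_j}$. This is a $t_{j+1}$-piece of $C$. At the end, $D_{J+1}$ is an $N$-piece contained in $R$.

Now define $A$, $A_\infty$ and $W$ by (3). Then $A$ is a forward blocker attracted by the subsystem $W$.

*We have $s(W)=0$.* Otherwise, by (D1), some $f^pA_\infty$ contains a nondegenerate stable continuum $C$. By Lemma 2(b) for $f^{-1}$, for all sufficiently large $n$ the set $f^{-n}C$ contains a stable continuum $E$ of diameter at least $\delta$. Take $n\equiv p-a\pmod N$. Then
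$$E\subset f^aA_\infty\subset f^aR.$$

Since $E$ is connected, its diameter is at most the sum of the diameters of the $P_i$ that meet it. So $E$ meets at least $q$ of the $P_i$. Consequently some $\varphi_j$ maps $\{i:P_i\cap E\neq\emptyset\}$ **onto** $\{1,\dots,q\}$.

As $E$ is stable and $t_j-a\ge\tau(\lambda)$, the set $f^{t_j-a}E$ has diameter less than $\lambda$. It therefore lies in some $B_b$. Choose $i$ and $y\in E\cap P_i$ with $\varphi_j(i)=b$. The point $x=f^{-a}y$ belongs to $R$ and violates (4), a contradiction. ∎

**Proof of Theorem C.** For $j=0$, take the union of the iterates of the Cantor set in Theorem B. Now let $1\le j\le d-2$. Replacing $f$ by $f^{-1}$ if necessary, assume that $s(X)\le u(X)$.

Apply Proposition 9 to $f$ and to $f^{-1}$. This gives a forward blocker $A^+$, a backward blocker $A^-$, and corresponding subsystems $W^+,W^-$ with $s(W^+)=0$ and $u(W^-)=0$.

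*Case 1: $j<u(X)$.* By Lemma 6, $u(W^+)\ge u(X)-1\ge j$. By Corollary 7, there is a subsystem $Y\subset W^+$ with $u(Y)=j$. Since $s(Y)=0$, Lemma 5(d) gives
$$j=u(Y)\le\dim Y\le u(Y)+s(Y)=j.$$

*Case 2: $u(X)\le j$.* By Lemma 5(d), both $W^+$ and $W^-$ have dimension at most $j$. Also $s(X)\le u(X)\le d-2$, and $d\geq3$.

If all the sets $Z_n=f^{-n}A^+\cap f^nA^-$ had dimension at most $d-3$, then Proposition 8 with $K=X$ and $k=d-3$ would give $d\le d-1$. So some $Z_n$ has dimension at least $d-2$. By (D1), it contains a compact set $L$ of dimension $j$. Put
$$Y=W^+\cup W^-\cup\bigcup_{i\in\mathbb Z}f^iL.$$
This set is invariant. It is closed, because $W^+$ attracts $L$ under $f$ and $W^-$ attracts $L$ under $f^{-1}$. By (D1), $\dim Y=j$. ∎

## 8. Sharpness

**Theorems A and C for $d\ge2$.** Let $f$ be a hyperbolic automorphism of $\mathbb T^d$. Such automorphisms exist for every $d\ge2$ and are expansive. Let $a,b\ge1$ be the dimensions of the unstable and stable subspaces, so that $a+b=d$. The set
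$$E=\{x:\omega(x)\ne\mathbb T^d\text{ and }\alpha(x)\ne\mathbb T^d\}$$
contains $\mathrm{NR}(f)$ and every proper subsystem.

Cover $\mathbb T^d$ by finitely many small closed boxes $D^u\times D^s$, whose factors are balls parallel to these two subspaces. In such a box, $\omega(x)$ depends only on the first coordinate and $\alpha(x)$ only on the second. So $E$ meets the box in a product $E^u\times E^s$, where $E^u$ is defined by the condition on $\omega$ and $E^s$ by the condition on $\alpha$.

Points with dense forward orbit are dense, and so are points with dense backward orbit. Hence $E^u\subset\mathbb R^a$ and $E^s\subset\mathbb R^b$ have empty interior. By [HW, Chapters III and IV], their dimensions are at most $a-1$ and $b-1$, and their product has dimension at most $d-2$. The sum theorem for closed sets gives $\dim E\le d-2$.

Therefore $\dim\mathrm{NR}(f)=d-2$, and no subsystem has dimension $d-1$.

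**Theorem A for $d=1$.** The natural extension of the doubling map of the circle is an expansive homeomorphism of the one-dimensional dyadic solenoid. The projection to the circle has totally disconnected fibres. So the image of any nondegenerate continuum contains an arc, and hence a point with dense forward orbit. Every lift of that point has dense forward orbit in the solenoid. Thus the $\sigma$-compact set $\mathrm{NR}(f)$ contains no nondegenerate continuum, and has dimension $0$. This completes the proof of Theorem A.

**Theorem B.** The product of any of these examples with an infinite minimal subshift is expansive, has dimension $d$, and has no periodic points. So $\pi$ cannot in general be a conjugacy.
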